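\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\setminus}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\pt}{\rightsquigarrow}

\title{Keedwell's conjecture for groups of odd order\\ and for nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keedwell conjectured that every non-abelian group of order at least $10$ is
sequenceable. We prove this for all groups of odd order and for all nilpotent
groups. We also solve Ringel's problem of determining the R-sequenceable groups
for groups of odd order and for $2$-groups. For odd order we prove more: the
product of the sequence can be any prescribed element of the derived subgroup.
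The proofs are constructive and do not require the group to be large.
\end{abstract}

\section{Introduction}

All groups are finite. Give the arc $x\to y$ between elements of a group $G$ the
\emph{colour} $x^{-1}y$. A set of arcs \emph{uses} $S\subseteq G$ if its colours
are the elements of $S$, each exactly once. All paths and cycles are directed.

A \emph{directed terrace} is a path through all elements of $G$ that uses
$G\sm\{1\}$. An \emph{R-terrace} is a cycle through all but one element of $G$
that uses $G\sm\{1\}$. The group is \emph{sequenceable} if it has a directed
terrace and \emph{R-sequenceable} if it has an R-terrace. The \emph{type} of a
directed terrace from $x$ to $y$ is $x^{-1}y$, the ordered product of its
colours. An R-terrace has type $1$. Let $W(G)$ be the set of types that occur.

Gordon~\cite{Gor} introduced sequenceable groups in 1961. They are exactly the
groups whose Cayley table can be arranged into a complete Latin square. He showed
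that a non-trivial abelian group is sequenceable if and only if it has a unique
involution, and that $D_6$, $D_8$ and $Q_8$ are not sequenceable (subscripts
denote orders). \emph{Keedwell's conjecture} (see~\cite{Kee,Sur}) says that every
other non-abelian group is sequenceable. \emph{Ringel's problem}~\cite{Rin} asks
which groups are R-sequenceable.

\subsection*{Previous results}

M\"uyesser and Pokrovskiy~\cite{MP} settled both questions for all
\emph{sufficiently large} groups by a probabilistic absorption argument. This
leaves finitely many groups, but says nothing below an extremely large threshold.
The main results without such a size assumption are as follows;
see~\cite{Sur} for a survey.

Keedwell's conjecture holds for dihedral groups (Isbell~\cite{Isb},
Li~\cite{Li}), for solvable groups with a unique involution (Anderson and
Ihrig~\cite{AI}), and, by computer, for orders up to $255$ (Ollis~\cite{Oll}).
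For odd order it was known for certain semidirect products of an abelian group by
a group of prime order (Keedwell~\cite{Kee}, Wang~\cite{Wan}, Ollis and
Tripp~\cite{OT}). These give at least one sequenceable group of each odd order at
which a non-abelian group exists~\cite{OT}.

Ringel's problem was solved for abelian groups by Alspach, Kreher and
Pastine~\cite{AKP}, completing work of Friedlander, Gordon and Miller~\cite{FGM}.
It is also solved for dihedral and dicyclic groups and for groups of order $pq$
(see~\cite{WL,Sur}). In 2026, Pastine and Soldera Ruiz~\cite{PS} proved
R-sequenceability for groups of order coprime to $30$, and for nilpotent groups
whose order is coprime to $6$ and is not a power of $5$.

\subsection*{New results}

\begin{main}\label{A}
If $G$ is a non-trivial group of odd order, then $W(G)=G'$. In particular, $G$ is
R-sequenceable, and $G$ is sequenceable if and only if it is non-abelian.
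\end{main}

In Keedwell's terminology (see~\cite{Sur}), every such group is a super P-group,
also called supersequenceable.

\begin{main}\label{B}
Every non-abelian nilpotent group other than $D_8$ and $Q_8$ is sequenceable.
\end{main}

\begin{main}\label{C}
\textup{(i)} A non-trivial $2$-group is R-sequenceable if and only if it is
neither cyclic nor $Q_8$.

\textup{(ii)} Let $O\nor G$ have odd order at least $5$, and let $G/O$ be
R-sequenceable. Then $G$ is R-sequenceable. If $O$ is non-abelian, then $G$ is
also sequenceable.
\end{main}

Thus both problems are settled for all groups of odd order and all groups of
prime-power order. We do not settle them for arbitrary groups of even order.

\subsection*{Method}

We start from Javaheri's lifting of symmetric harmonious sequences through a
normal subgroup $N$~\cite{Jav}. There one goes round the cosets of $N$ many
times, with representatives chosen so that the action on $N$ telescopes away, and
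a harmonious sequence of $N$ joins the rounds into one cycle. Section~2 gives the
form of this idea that we need. Related lifts appear in~\cite{FGM,AKP,PS}.

The main new step is to make the lift fall into exactly \emph{two} cycles, through
two prescribed arcs (Section~3). This lets us build a path through all of
$G\sm N$ which can be spliced into any terrace of $N$, and whose endpoint can be
shifted by a commutator (Section~4). The induction therefore needs no special
kind of terrace. Sections~5--7 treat even order.

Theorem~\ref{A} uses two published results.
\begin{itemize}
\item[(F1)] Groups of odd order are solvable~\cite{FT}.
\item[(F2)] Every group of odd order has a \emph{harmonious sequence}, that is, a
cyclic ordering $(h_i)$ of its elements whose products $h_ih_{i+1}$ are
distinct~\cite{BGHJ,Jav}.
\end{itemize}
Theorems~\ref{B} and~\ref{C} also use the following. ``Quaternion'' includes
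generalized quaternion.
\begin{itemize}
\item[(F3)] Every solvable group with a unique involution, except $Q_8$, is
sequenceable~\cite{AI}. So is every non-abelian group of order $16$
(see~\cite{Oll}).
\item[(F4)] The quaternion group $Q_{2^k}$ is R-sequenceable if and only if
$k\ge4$~\cite{WL}.
\item[(F5)] A $2$-group with a unique involution is cyclic or quaternion. Any other
$2$-group with a cyclic subgroup $\langle a\rangle$ of index $2$ has the form
$\langle a\rangle\rtimes\Z_2$ and is abelian, modular, dihedral or
semidihedral~\cite[\S5.4]{Gs}.
\end{itemize}

\section{Bundles, links and detours}

Write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The notation $x\pt y$ stands for a
path, possibly of length $0$. Left translation preserves colours, so the missing
vertex of an R-terrace can be taken to be $1$. The reverse of an R-terrace is an
R-terrace. The additive group of a finite field of order at least $3$ has the
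R-terrace with arcs $x\to\omega x$ $(x\neq0)$, where $\omega$ is a primitive
element.

In a group of odd order, no non-identity element is conjugate to its inverse. In
particular, a normal subgroup of order $3$ is central.

\begin{lemma}\label{red}
A non-trivial group of odd order, whose order is neither a prime nor $9$, has a
normal subgroup of prime index and order at least $5$.
\end{lemma}
\begin{proof}
By (F1) there is a normal subgroup $M\ne1$ of prime index $p$. If $|M|=3$, then
$M$ is central, so the group is abelian of order $3p$ with $p\ge5$. In that case
take its subgroup of order $p$.
\end{proof}

An \emph{orthomorphism} of $N$ is a permutation $\theta$ of $N$ such that
$x\mapsto x^{-1}\theta(x)$ is also a permutation. The inverse of an orthomorphism
is an orthomorphism. If $|N|$ is odd, then $\iota(x)=x^{-1}$ is one.

Let $N\nor G$ and let $X\ne Y$ be cosets of $N$. A \emph{bundle} from $X$ to $Y$
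is a perfect matching of arcs from $X$ to $Y$ with distinct colours. It uses the
coset $X^{-1}Y$. For any representatives $A\in X$ and $B\in Y$, the arc
$xA\to yB$ has colour $A^{-1}(x^{-1}y)B$. So the bundles are exactly the sets
$\{xA\to\theta(x)B:x\in N\}$ with $\theta$ an orthomorphism of $N$. We call $x$
the \emph{coordinate} of $xA$.

\medskip\noindent\textbf{Telescoping.}
Take distinct cosets $Z_1,\dots,Z_k$ with $k\ge2$, representatives $A_i\in Z_i$,
and orthomorphisms $\theta_i$ of $N$. Put $A_{k+1}=A_1$. The arcs
\begin{equation}\label{tel}
xA_i\to\theta_i(x)A_{i+1}\qquad(x\in N,\ 1\le i\le k)
\end{equation}
form disjoint cycles, which correspond to the cycles of the permutation
$\theta_k\cdots\theta_1$. This does not depend on the representatives. Hence, by
choosing $A_i$, we may move any one chosen vertex of $Z_i$ to any position in
$Z_i$, independently for each $i$.
\medskip

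A \emph{link} on $X\cup Y$ is the union of a bundle from $X$ to $Y$ and a bundle
from $Y$ to $X$.

\begin{lemma}\label{one}
If $|N|$ is odd, every arc between distinct cosets of $N$ lies in a link that is
a single cycle.
\end{lemma}
\begin{proof}
Let $(h_i)$ be a harmonious sequence of $N$. Then $\beta(h_i^{-1})=h_{i+1}$
defines an orthomorphism, and $\beta\iota$ is an $|N|$-cycle. Use~\eqref{tel} with
$(\theta_1,\theta_2)=(\iota,\beta)$, where $A_1\to A_2$ is the given arc.
\end{proof}

For $d\in N\sm\{1\}$ and $y\in N$, a \emph{$(d,y)$-detour} is a path from $1$ to
$y$ (closed if $y=1$) whose set of interior vertices is $G\sm N$ and which uses
$(G\sm N)\cup\{d\}$.

\begin{lemma}\label{ins}
If there is a $(d,d)$-detour for some $d$, then $W(N)\subseteq W(G)$.
\end{lemma}
\begin{proof}
A directed terrace or R-terrace of $N$ has an arc $x\to xd$. Replace it by the
left translate of the detour by $x$. This keeps all other arcs, and it keeps the
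endpoints or the missing vertex.
\end{proof}

\section{Links with two cycles}

\begin{lemma}\label{two}
Let $N\nor G$, with $|N|\ge5$ odd, and let $X\neq Y$ be cosets of $N$. Let
$\varepsilon_1$ be an arc from $X$ to $Y$ and $\varepsilon_2$ an arc from $Y$ to
$X$. Suppose that they have no common vertex and that their colours are not
inverse to each other. Then there is a link on $X\cup Y$ with exactly two cycles,
one containing $\varepsilon_1$ and the other $\varepsilon_2$.
\end{lemma}

\begin{proof}
Write the arcs as $A\to B$ and $rB\to sA$. The hypotheses say that $1,r,s$ are
distinct. So the lemma is equivalent to a statement about $N$ alone:
\begin{itemize}
\item[$(*)$] For all distinct $r,s\in N\sm\{1\}$ there are orthomorphisms
$\alpha,\beta$ with $\alpha(1)=1$ and $\beta(r)=s$, such that $\beta\alpha$ has
exactly two cycles, one containing $1$ and the other $s$.
\end{itemize}
We use induction on $|N|$. The base cases are written additively.

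\smallskip\emph{$N=\Z_p$ or $\Z_3^2$.}
Regard $N$ as a field and put $\lambda=s/r\notin\{0,1\}$. There are at least two
primitive elements, so we can choose one, $\omega$, different from $\lambda$. Take
$\beta(x)=\lambda x$ and $\alpha(x)=\omega\lambda^{-1}x$.

\smallskip\emph{$N=\Z_9$.}
Let $\alpha(x)=-x$, and let $\beta$ be the permutation
\begin{equation}\label{nine}
(1\ 4\ 2\ 3\ 7\ 6\ 8\ 5).
\end{equation}
Its successive differences are $3,7,1,4,8,2,6,5$, so it is an orthomorphism. Both
maps fix $0$, and $\beta\alpha=(1\ 5\ 2\ 6\ 7\ 3\ 8\ 4)$ is an $8$-cycle. These
properties persist if we interchange the two maps, invert both, or conjugate both
by multiplication by a unit. The units have six orbits on unordered pairs of
non-zero elements, of sizes $3,1,6,6,6,6$, with representatives
\[
\{1,8\},\ \{3,6\},\ \{1,4\},\ \{4,2\},\ \{2,3\},\ \{3,7\}.
\]
The first two have the form $\{x,\alpha(x)\}$, and the others have the form
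$\{x,\beta(x)\}$. This proves $(*)$.

\smallskip\emph{Inductive step.}
By Lemma~\ref{red}, take $M\nor N$ of prime index $p$ with $|M|\ge5$. We may work
in $N\times\Z_2$, writing $x$ for $(x,0)\in X$ and $\bar y$ for $(y,1)\in Y$. The
given arcs are $\varepsilon_1\colon 1\to\bar1$ and
$\varepsilon_2\colon\bar r\to s$.

Take $t\in N\sm M$; it is arbitrary except in Case~3. For $i\in\Z_p$ put
$X_i=Mt^i$ and $Y_i=\overline{Mt^i}$, and define $c\in\Z_p$ by $rs\in Mt^c$. Any
choice of bundles, with respect to $M$,
\begin{equation}\label{pattern}
X_i\to Y_{-i},\qquad Y_i\to X_{c-i}\qquad(i\in\Z_p)
\end{equation}
is a link with respect to $N$, because $-2i$ and $c-2i$ each run through $\Z_p$.
Each $\varepsilon_j$ joins one of the pairs of cosets in~\eqref{pattern}.

\smallskip\emph{Case 1: $rs\notin M$.}
Here $c\ne0$, so \eqref{pattern} arranges the $2p\ge6$ cosets in one cyclic
sequence $Z_1,\dots,Z_{2p}$. By induction, for any $u\in M\sm\{1\}$ there are
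orthomorphisms $\alpha,\beta$ of $M$ such that $\beta\alpha$ has exactly two
cycles, separating $1$ from $u$. Apply~\eqref{tel} to the list
$\alpha,\beta,\iota,\dots,\iota$. The number of $\iota$'s is even, so we get two
cycles, and each of them meets every bundle.

If $\varepsilon_1$ and $\varepsilon_2$ meet four different cosets, pick arcs on
different cycles in the two relevant bundles. Move them onto $\varepsilon_1$ and
$\varepsilon_2$ by choosing representatives. Otherwise the two arcs meet exactly
three cosets. Number the cosets so that one arc enters $Z_1$, at $v$ say, and the
other leaves $Z_1$, at $uv$ with $u\in M\sm\{1\}$. Use this $u$, take $A_1=v$, and
choose $A_2$ and $A_{2p}$ so that both arcs occur.

\smallskip
In the remaining cases $c=0$, and we must choose a link on each block
$B_i=Y_i\cup X_{-i}$. We join the blocks as follows. For $x,y\in M$ define arcs
\[
\gamma_0\colon\ \overline{t^py}\to t^px,\qquad
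\gamma_i\colon\ \overline{t^iy}\to t^{p-i}x\quad(1\le i\le p-1).
\]
The arc $\gamma_i$ lies in $B_i$. Suppose that the chosen links contain all these
arcs. The \emph{exchange} replaces $\gamma_0$ by its left translate by $t^{1-p}$,
and every other $\gamma_i$ by its left translate by $t$. This preserves the sets
of tails, heads and colours, so we still have a link with respect to $N$. The new
arcs go from $B_i$ to $B_{i-2}$, one for each $i\in\Z_p$. Hence the $p$ cycles
through the $\gamma_i$ merge into one.

\smallskip\emph{Case 2: $r,s\in M$.}
By induction take a link on $B_0$ with two cycles, separating $\varepsilon_1$ from
$\varepsilon_2$. Choose $x,y$ so that $\gamma_0$ is an arc of this link other than
$\varepsilon_2$. On each other block $B_i$ take a one-cycle link through
$\gamma_i$ (Lemma~\ref{one}). Now perform the exchange.

\smallskip\emph{Case 3: $rs\in M$ and $r\notin M$.}
Take a one-cycle link $L$ on $\overline{Mr}\cup Ms$ through $\varepsilon_2$. It
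has $|M|-1$ other arcs $\bar f\to e$ from $\overline{Mr}$ to $Ms$. Choose
$t\in Mr^{-2}$ different from $ef^{-1}$ for each of these arcs. With $k=(p-1)/2$
we have $Mr=Mt^k$, so $L$ is a link on $B_k$.

Each of these $|M|-1\ge4$ arcs equals $\gamma_k$ for $y=t^{-k}f$ and
$x=t^{-k-1}e$. The choice of $t$ gives $x\ne y$, so the colour of the
corresponding $\gamma_0$ is not inverse to that of $\varepsilon_1$. The arcs
$\gamma_0$ so obtained have distinct tails and distinct heads, so at most two of
them meet $\varepsilon_1$. Choose one that does not. By induction there is a link
on $B_0$ with two cycles, separating $\varepsilon_1$ from $\gamma_0$. Use $L$ on
$B_k$, and a one-cycle link through $\gamma_i$ on each remaining block. After the
exchange there are two cycles: the one through $\varepsilon_1$, and the merged
cycle, which contains $\varepsilon_2$.
\end{proof}

\section{Groups of odd order}

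\begin{proposition}\label{det}
Let $G$ have odd order, and let $N\nor G$ have prime index $q$, with $|N|\ge5$.
Let $t\in G\sm N$ and $\tau=t^{q-2}$. If $d\in N\sm\{1\}$ and
$z\in N\sm\{d,\,d^\tau d\}$, then there is a $(d,[z,\tau]d)$-detour. In
particular, there is a $(d,d)$-detour for every $d\in N\sm\{1\}$.
\end{proposition}

\begin{proof}
Define $f_i,e_i\in Nt^i$ by
\[
f_1=t,\quad f_i=t^iz\ \ (2\le i\le q),\qquad
e_i=t^id\ \ (1\le i\le q-1),\quad e_q=t^2z\tau d .
\]
For $1\le i\le q-1$, the two arcs
\begin{equation}\label{pair}
f_i\to e_{q-i}\qquad\text{and}\qquad f_{i+1}\to e_{q-i+1}
\end{equation}
have the same colour $c_i$. Indeed $c_1=\tau d$, and $c_i=z^{-1}t^{q-2i}d$ for
$i\ge2$.

We check that $f_i\to e_{q-i}$ and $f_{q-i}\to e_i$ satisfy the hypotheses of
Lemma~\ref{two}. They are disjoint because $d\ne1$ and $z\ne d$. We have
$c_{q-1}c_1=z^{-1}d^\tau d\ne1$. For $2\le i\le q-2$, the equation
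$c_ic_{q-i}=1$ would say that a power of $t$ conjugates $dz^{-1}\ne1$ to its
inverse, which is impossible.

So for each pair $\{i,q-i\}$ take a two-cycle link on $Nt^i\cup Nt^{-i}$
separating these two arcs. It uses $Nt^{2i}\cup Nt^{-2i}$. Together the links
cover the vertices of $G\sm N$ and use $G\sm N$. Deleting the first arcs
in~\eqref{pair} leaves $q-1$ disjoint paths $e_i\pt f_{q-i}$. Add the second arcs
in~\eqref{pair}, and add $f_1\to e_1$, which has colour $d$. With subscripts
modulo $q$, the added arcs are $f_j\to e_{2-j}$ for all $j$. We obtain
\[
f_q\to e_2\pt f_{-2}\to e_4\pt f_{-4}\to\cdots\to e_{2q}=e_q .
\]
Since $q$ is odd, this contains all $q-1$ paths. Finally, $f_q\in N$ and
$f_q^{-1}e_q=[z,\tau]d$, so left translation by $f_q^{-1}$ gives the detour.

For the last assertion take $z=1$, which is allowed because $d^\tau\ne d^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
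The non-identity elements pair off with their inverses, so $W(G)\subseteq G'$.
We prove the reverse inclusion by induction. The groups $\Z_p$ and $\Z_3^2$ are
additive groups of fields, and \eqref{nine} is an R-terrace of $\Z_9$. In all
other cases Lemma~\ref{red} gives $N,q,t,\tau$ as in Proposition~\ref{det}. By
induction $W(N)=N'$, so $N'\subseteq W(G)$ by Lemma~\ref{ins}.

Fix $w\in G'\sm N'$; note that $w\in N$. Since $G=N\langle\tau\rangle$, the map
$z\mapsto[z,\tau]N'$ is a homomorphism from $N$ onto $G'/N'$. (Its image is normal
in $G/N'$ and has abelian quotient.) Put
\[
Z=\{z\in N:[z,\tau]\in wN'\},\qquad S=\{z\in N:[z,\tau]=w\}.
\]
Then $|Z|\ge|N'|$, and $S$ is a union of right cosets of $C_N(\tau)$. We shall use
the following observation.
\begin{itemize}
\item[$(\dagger)$] Suppose that an R-terrace of $N$ misses $1$ and contains the
arc $w\to wd$, and that $S\not\subseteq\{d,d^\tau d\}$. Then $w\in W(G)$.
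\end{itemize}
Indeed, Proposition~\ref{det} gives a $(d,wd)$-detour. Follow it from $1$ to $wd$,
and then follow the R-terrace from $wd$ to $w$. This is a directed terrace of type
$w$. In particular, we are done whenever $|S|\ge3$.

\smallskip\emph{Suppose that $N$ is non-abelian.}
Put $d=w^{-1}$. Assume first that some $z\in Z\sm\{d,d^\tau d\}$ lies outside $S$.
Then $u=[z,\tau]d\in N'\sm\{1\}$. By induction $N$ has a directed terrace from $u$
to $1$. Together with a $(d,u)$-detour it forms a cycle through all of $G$, on
which $d$ occurs twice and every other non-identity colour once. Deleting an arc
of colour $d$ leaves a directed terrace of type $d^{-1}=w$.

Otherwise $|S|\ge|N'|-2$. If $|N'|\ge5$, then $|S|\ge3$. If $|N'|=3$, then
$S\neq\emptyset$ and $N'\le C_N(\tau)$, so again $|S|\ge3$.

\smallskip\emph{Suppose that $N$ is abelian.}
Now $S=Z\ne\emptyset$, so we may assume $C_N(\tau)=1$. Write $N$ additively and
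put $\sigma x=x^\tau$. Then $\sigma^q=1$, and $\sigma^j$ fixes only $0$ when
$q\nmid j$. Also $S=\{(\sigma-1)^{-1}w\}$. Consider an arc $w\to w+d$ of an
R-terrace missing $0$. Then $(\dagger)$ applies unless
\begin{equation}\label{bad}
w+d\in\{\sigma d,\ \sigma^2d\}.
\end{equation}
We may also run this argument with $t^{-1}$ in place of $t$, which replaces
$\sigma$ by $\sigma^{-1}$. If $q\ge5$, the four elements
$\sigma^{\pm1}d,\sigma^{\pm2}d$ are distinct, so one of the two choices succeeds.

Finally let $q=3$. Then $|N|\equiv1\pmod3$, so $w$ has order $2k+1\ge5$. Let
$g_1,\dots,g_k$ be the ordering $1,k,2,k-1,\dots$ of $\{1,\dots,k\}$. As
in~\cite{FGM}, the cycle
\[
g_1,\dots,g_k,\ g_k+k,\dots,g_1+k
\]
has differences $\pm1,\dots,\pm k$, so it is an R-terrace of $\Z_{2k+1}$. Thus
$\langle w\rangle$ has an R-terrace that misses $0$ and contains
$w\to kw=-w/2$. Extend it to $N$ along a chain of subgroups with prime indices,
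using Proposition~\ref{det} and Lemma~\ref{ins}, and always replacing some other
arc. Multiplying the result by $-2$ and reversing it gives a second R-terrace of
$N$ missing $0$, which contains $w\to-2w$.

For the first terrace, \eqref{bad} says $w=3\sigma^jw$ for some $j$. Since
$\sigma^3=1$, this implies $w=27w$. For the second it says $2w=3\sigma^jw$ for
some $j$, which implies $8w=27w$. As $\gcd(26,19)=1$ and $w\ne0$, these cannot
both hold. So $(\dagger)$ applies to one of the two terraces.
\end{proof}

\section{Normal subgroups of even index}

An R-terrace of $N$ missing $1$ defines an orthomorphism $\theta$ of $N$, which
fixes $1$ and sends every other element to its successor. Suppose that $k$ is odd
in~\eqref{tel}, that $(k+1)/2$ of the $\theta_i$ equal $\theta$, and that the
others equal $\theta^{-1}$. Then there are exactly two cycles. The \emph{short}
cycle consists of the vertices with coordinate $1$, and the \emph{long} cycle
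contains all the others.

\begin{proposition}\label{even}
Let $N\nor G$ with $|N|\ge4$, and let $N$ and $G/N$ be R-sequenceable. Suppose
that $G/N\cong\Z_2^2$ or that $G\sm N$ contains an involution. Then
$W(N)\subseteq W(G)$.
\end{proposition}

\begin{proof}
Choose $g\in G\sm N$, taking an involution unless $G/N\cong\Z_2^2$. An R-terrace
of $G/N$ arranges the non-trivial cosets in a cycle of odd length at least $3$.
Bundles along this cycle use $G\sm N$. Put $X_1=gN$. Choose two further
non-trivial cosets that are interchanged by left multiplication by $g$, and name
them so that $X_1,X_2,X_3$ occur in this cyclic order. Choose a transversal $T$ of
the remaining non-trivial cosets with $gT=T$. If $T\ne\emptyset$, then $g=g^{-1}$.

Assign $\theta^{\pm1}$ to the bundles as above, and let $\kappa$ be the sum of the
exponents from $X_2$ to $X_3$. Fix $\xi\in N\sm\{1\}$. We can arrange that
\[
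\eta:=g\xi g\,\theta^\kappa(\xi)\in N\sm\{1\}.
\]
To see this, start with an assignment having a $\theta^{-1}$ between $X_2$ and
$X_3$ and a $\theta$ outside that stretch. Interchanging these two increases
$\kappa$ by $2$, and $\theta^{\kappa+2}(\xi)\ne\theta^\kappa(\xi)$ since
$|N|\ge4$.

Take the representatives $A_1=g$, any $A_2\in X_2$, and
$A_3=(\theta^\kappa(\xi))^{-1}g^{-1}A_2$ for $X_1,X_2,X_3$. Put
\[
f_1=g,\quad e_2=A_2,\quad f_2=\xi A_2,\quad
e_3=\theta^\kappa(\xi)A_3=g^{-1}e_2,\quad f_3=\eta A_3=gf_2 .
\]
Let $\pi_i$ be the path that starts at $f_i$ and follows the bundles until it
first reaches $X_{i+1}$, where $X_4=X_1$. Then $\pi_1$ lies on the short cycle and
ends at $e_2$. The paths $\pi_2$ and $\pi_3$ lie on the long cycle. They end at
$e_3$ and at some $e_1=gd$ with $d\in N\sm\{1\}$, respectively. Choose the
remaining representatives so that the interior vertices of $\pi_1,\pi_2,\pi_3$
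form $T$.

Delete the arcs and interior vertices of the $\pi_i$. This leaves three paths
$e_2\pt f_1$, $e_3\pt f_3$ and $e_1\pt f_2$. Now
\[
1\xrightarrow{\,g^{-1}\pi_1\,}e_3\pt f_3\xrightarrow{\,g\pi_2\,}e_2\pt f_1
\to e_1\pt f_2\xrightarrow{\,g^{-1}\pi_3\,}d
\]
is a $(d,d)$-detour. Indeed, the translated paths have the same colours as the
$\pi_i$, their interior vertices form $gT=T$, and $f_1\to e_1$ has colour $d$.
Apply Lemma~\ref{ins}.
\end{proof}

The following switch is a non-commutative variant of the R*-sequencing device
of~\cite{FGM}.

\begin{lemma}\label{sw}
Suppose that three disjoint cycles cover $G\sm\{o\}$ and together use
$G\sm\{1\}$. Let $x_i\to y_i$ be an arc of the $i$th cycle. If the arcs
$x_3\to y_2$, $o\to y_3$, $x_2\to y_1$ have the same colours as $x_1\to y_1$,
$x_2\to y_2$, $x_3\to y_3$, respectively, then $G$ is sequenceable.
\end{lemma}
\begin{proof}
The path $o\to y_3\pt x_3\to y_2\pt x_2\to y_1\pt x_1$ is a directed terrace.
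\end{proof}

\begin{proposition}\label{klein}
If $G$ is non-abelian, $G/N\cong\Z_2^2$, and $N$ is R-sequenceable, then $G$ is
sequenceable.
\end{proposition}
\begin{proof}
There are non-commuting elements $g,k$ in distinct non-trivial cosets of $N$.
Otherwise each $g\notin N$ would centralize itself and two whole cosets, so it
would be central, and $G$ would be abelian. Put $w=gkg^{-1}k^{-1}\in N\sm\{1\}$.
Take an R-terrace of $N$ missing $1$, and let $w\to wd$ be its arc from $w$. Set
$o=1$ and
\[
(x_1,y_1)=(w,wd),\qquad (x_2,y_2)=(gkg^{-1},gkd),\qquad (x_3,y_3)=(gk,gd).
\]
Both lists of colours in Lemma~\ref{sw} are $d,\ gd,\ k^{-1}d$.

Apply~\eqref{tel} to the cosets $Nk,Ngk,Ng$, with $\theta,\theta^{-1},\theta$.
These bundles use $G\sm N$. Take $x_3$ and $y_3$ as the representatives of the last
two cosets. Then $x_3\to y_3$ lies on the short cycle, and $y_2\ne x_3$ lies on
the long cycle. Choose the representative of $Nk$ so that the predecessor of $y_2$
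is $x_2$. Lemma~\ref{sw} applies.
\end{proof}

\section{Groups of order a power of two}

The results of Section~5 do not apply when $N$ is cyclic of even order. We treat
that situation directly.

\begin{proposition}\label{cyc}
Let $N=\langle c\rangle\nor G$ have order $2h$, with $G/N\cong\Z_2^2$. Put
$z=c^h$, and suppose that $j\in G\sm N$ is an involution.
\begin{itemize}
\item[(a)] $G$ is R-sequenceable.
\item[(b)] If $h\ge2$, $c$ is central, and $j$ is conjugate to $zj$, then $G$ is
sequenceable.
\item[(c)] If $G=\langle a\rangle\rtimes\langle j\rangle$ is a dihedral or
semidihedral $2$-group of order at least $32$, with $c=a^2$, then $G$ is
sequenceable.
\end{itemize}
\end{proposition}

\begin{proof}
The element $z$ is central. Take $C\notin N\cup jN$ and put $B=zjC$. Then
$B^{-1}C=zC^{-1}jC=C^{-1}B$. List the elements of $G$ as
\[
[x]_0=c^x,\quad [x]_1=jc^x,\quad [x]_2=jc^xB,\quad [x]_3=jc^xC
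\qquad(x\in\Z_{2h}).
\]
Note that $[h]_2=C$.

Let $\rho$ be the successor map of Walecki's directed terrace
$0,1,-1,2,-2,\dots,h$ of $\Z_{2h}$. Thus $\rho(x)=1-x$ for $1-h\le x\le0$, and
$\rho(x)=-x$ for $1\le x\le h-1$. Let $\delta\in\{0,1\}$ and
$\mu(x)=\rho(x)+\delta$. Let
$\phi\colon\Z_{2h}\sm\{0\}\to\Z_{2h}\sm\{h\}$ be any bijection for which
$\phi(x)-x$ runs through the non-zero residues. One example is $\rho^{-1}$.

Consider the arcs
\[
[x]_1\to[\phi(x)]_2\to[x]_3\quad(x\ne0),\qquad
[x]_3\to[\mu(x)]_1,\quad [x]_0\to[\mu(x)]_0\quad(x\ne h).
\]
The colours of these four families lie in four different cosets of $N$. Each
family uses its coset except for one element, namely $B$, $B^{-1}C$,
$C^{-1}c^\delta$ and $c^\delta$, respectively. These are the colours of the four
further arcs
\[
[h]_0\to[0]_3,\qquad [h]_3\to[h]_2,\qquad [h]_2\to[\delta]_0,\qquad
[0]_1\to[\delta]_1 .
\]
All these arcs together form disjoint cycles that cover $G$ and use $G$. One of
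the cycles is
\[
K\colon\quad[\delta]_0\pt[h]_0\to[0]_3\pt[h]_3\to[h]_2\to[\delta]_0 .
\]
If $\delta=0$, then $K$ contains every vertex except $[0]_1$, which carries a loop.
This proves (a).

Now let $\delta=1$ and $h\ge2$. Then $\mu$ fixes $h+1$, and otherwise follows the
path $1,0,2,-1,3,\dots,h$. So there is a loop at $o=[h+1]_0$, and the remaining
cycles are $K$ and
\begin{gather*}
[h+1]_1\to[\phi(h+1)]_2\to[h+1]_3\to[h+1]_1,\\
[1]_1\to[\phi(1)]_2\to[1]_3\to[0]_1\to[1]_1 .
\end{gather*}
We apply Lemma~\ref{sw}. In each table below, the left column lists the arcs
$x_i\to y_i$ for $i=1,2,3$, one from each of these three cycles.

(b) Choose $C$ with $C^{-1}jC=zj$, so that $B^{-1}C=j$. Take
\[
\phi(x)=2x+h-1\quad(1\le x\le h),\qquad \phi(x)=2x+h\quad(h<x<2h).
\]
The values $\phi(x)-h$ are the odd residues followed by the non-zero even ones.
The values $\phi(x)-x$ are $h,\dots,2h-1$ followed by $1,\dots,h-1$. So $\phi$ has
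the required properties, and $\phi(1)=h+1$, $\phi(h+1)=h+2$. Use
\[
\begin{array}{c|c|c}
\text{old arc}&\text{new arc}&\text{common colour}\\\hline
{[1]_0\to[0]_0}&[h+2]_2\to[h+1]_2&c^{-1}\\
{[1]_1\to[h+1]_2}&[h+1]_0\to[h+1]_3&jC\\
{[h+2]_2\to[h+1]_3}&[1]_1\to[0]_0&c^{-1}j
\end{array}
\]

(c) Here $4\mid h$ and $jaj\in\{a^{-1},za^{-1}\}$. For $C=a^i$ with $i$ odd,
$jC^{-1}jC$ equals $c^i$ in the dihedral case and $c^{i+h}$ in the semidihedral
case. Since $1-h/2$ is odd, we can choose $i$ so that $jC^{-1}jC=c^{1-h/2}$. Then
$B^{-1}C=zjc^{1-h/2}$, and both $j$ and $B$ invert $c$. Take $\phi=\rho^{-1}$, so
that $\phi(1)=0$ and $\phi(h+1)=h-1$. Use
\[
\begin{array}{c|c|c}
\text{old arc}&\text{new arc}&\text{common colour}\\\hline
{[h/2]_0\to[1-h/2]_0}&[0]_2\to[h-1]_2&c^{1-h}\\
{[h+1]_1\to[h-1]_2}&[h+1]_0\to[1]_3&c^{-2}B\\
{[0]_2\to[1]_3}&[h+1]_1\to[1-h/2]_0&zc^{-1}jc^{1-h/2}
\end{array}
\]
In both cases Lemma~\ref{sw} gives a directed terrace.
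\end{proof}

\begin{proposition}\label{twogp}
Let $G$ be a $2$-group that is neither cyclic nor quaternion. Then $G$ is
R-sequenceable. If $G$ is non-abelian and $G\not\cong D_8$, then $G$ is
sequenceable.
\end{proposition}

\begin{proof}
Use induction on $|G|$. Elementary abelian groups are additive groups of fields,
so assume that the Frattini subgroup $\Phi$ is non-trivial.

Suppose that $G$ has a cyclic subgroup $\langle a\rangle$ of index $2$. By (F5),
Proposition~\ref{cyc} applies with $c=a^2$. Part (a) gives an R-terrace. Part (b)
covers the modular groups of order at least $16$, in which $jaj=za$. Part (c) and
(F3) cover the dihedral and semidihedral groups of order at least $16$.

Now suppose that $G$ has no such subgroup. We find $N\ge\Phi$ of index $4$ that is
neither cyclic nor quaternion. If $|G:\Phi|\ge8$, take an involution in $\Phi$ and,
by (F5), a second involution $j\in G$. Any subgroup $N$ of index $4$ containing
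$\langle\Phi,j\rangle$ will do.

If $|G:\Phi|=4$, take $N=\Phi$, which is generated by the squares of $G$. If it
were cyclic, one square $a^2$ would generate it, and $\langle a\rangle$ would have
index $2$. If it were quaternion, take $L\le\Phi$ of order $4$ and normal in $G$.
Then $L$ is cyclic, so $|G:C_G(L)|\le2$ and $\Phi\le C_G(L)$. But the centre of a
quaternion group has order $2$, a contradiction.

In both cases $G/N\cong\Z_2^2$, $|N|\ge4$, and $N$ is R-sequenceable by induction.
Apply Propositions~\ref{even} and~\ref{klein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(i) In a non-trivial cyclic $2$-group the product of all elements is not $1$, so
there is no R-terrace. The rest is (F4) and Proposition~\ref{twogp}.

(ii) If $|G|$ is odd, apply Theorem~\ref{A}. Otherwise $G\sm O$ contains an
involution, and Theorem~\ref{A} and Proposition~\ref{even} give
$O'=W(O)\subseteq W(G)$.
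\end{proof}

\section{Nilpotent groups}

The last lemma lifts a terrace along an inverse-closed transversal, as
in~\cite{Jav}. It is in the spirit of the product constructions
in~\cite{Gor,AI}.

\begin{lemma}\label{cent}
Let $Z=\langle\zeta\rangle$ be a central subgroup of $G$ of odd prime order $p$.
If $G/Z$ is sequenceable and has even order $m$, then $G$ is sequenceable.
\end{lemma}

\begin{proof}
Every involution $gZ$ of $G/Z$ contains the involution $g^p$. So we can choose
representatives $s(b)$ for $b\in G/Z$ with $s(b^{-1})=s(b)^{-1}$. Let
$b_1,\dots,b_{m-1}$ be the successive colours of a directed terrace of $G/Z$. Put
$a_0=1$ and $a_i=s(b_1)\cdots s(b_i)$. The paths
\[
P_x\colon\quad xa_0\to x^{-1}a_1\to xa_2\to\cdots\to x^{-1}a_{m-1}\qquad(x\in Z)
\]
partition $G$, and the $i$th colour of $P_x$ is $x^{2(-1)^i}s(b_i)$.

Put $x_k=\zeta^{(-1)^k(2k+1)}$ for $0\le k\le p-1$. These elements are distinct.
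This is clear for indices of equal parity, and for indices $k,l$ of opposite parity
equality would force $k+l=p-1$, which is even. Since $x_{p-1-k}=x_k^{-1}$, the set
$F=\{x_k:k\text{ even}\}$ and its complement in $Z$ are closed under inversion.

Traverse $P_{x_0},P_{x_1},\dots,P_{x_{p-1}}$ in turn, alternately forwards and
backwards. The forward paths use $\{x^2s(b):x\in F,\ b\ne1\}$, and the backward
paths use $\{x^2s(b):x\in Z\sm F,\ b\ne1\}$. Together they use $G\sm Z$. The arc
joining $P_{x_k}$ to $P_{x_{k+1}}$ has colour $x_kx_{k+1}^{-1}$ for even $k$, and
$x_k^{-1}x_{k+1}$ for odd $k$. In both cases this is $\zeta^{4(k+1)}$. So the
joining arcs use $Z\sm\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $G=P\times O$, where $P$ is a $2$-group and $|O|$ is odd. If $P=1$, apply
Theorem~\ref{A}. If $P\neq1$ is cyclic or quaternion, apply (F3). Otherwise $P$ is
R-sequenceable by Proposition~\ref{twogp}, and Theorem~\ref{C}(ii) deals with
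non-abelian $O$.

It remains to treat the case where $O$ is abelian, hence central, and $P$ is
non-abelian. By repeated use of Lemma~\ref{cent}, it suffices to find $O_1\le O$
such that $G/O_1$ is sequenceable. If $P\not\cong D_8$, take $O_1=O$ and use
Proposition~\ref{twogp}. If $P\cong D_8$, then $O\ne1$, and we take $O_1$ of prime
index $p$ in $O$. The quotient $D_8\times\Z_p$ is sequenceable by
Proposition~\ref{cyc}(b), with $N$ its centre, which is cyclic of order $2p$.
\end{proof}

\end{document}
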